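# UNIFORMITY OF DEGREE $o(k)$ GIVES THE EXPECTED NUMBER OF ARITHMETIC PROGRESSIONS OF LENGTH $k$.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $\alpha,\epsilon\in(0,1)$. It is shown that if $k$ is large, $N$ is a large prime, and $A\subset\mathbb Z_N$ is a set of density $\alpha$ that is sufficiently uniform in the $U^{\lceil\epsilon k\rceil}$ norm, then a random arithmetic progression of length $k$ lies in $A$ with probability $(1+O(e^{-ck}))\alpha^k$, where $c=c(\alpha,\epsilon)>0$. Thus a conjecture of Gowers that is false for each fixed length becomes true asymptotically, under a much weaker hypothesis. The index $\epsilon k$ cannot be replaced by a small multiple of $\sqrt{k/\log k}$.

## 1. Introduction.

How uniform must a set be if it is to contain about as many progressions of length $k$ as a random set of the same density? Let $N$ be a large prime, identify a set $A\subset\mathbb Z_N$ with its characteristic function, and write
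$$\Lambda_k(A)=\mathbb E_{x,d}\,A(x)A(x+d)\cdots A(x+(k-1)d).$$
For a function $f$ on a compact abelian group, put $\Delta_hf(x)=f(x+h)\overline{f(x)}$ and
$$\|f\|_{U^s}^{2^s}=\mathbb E_{x,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}f(x).$$
Informally, we call a set $A$ of density $\alpha$ *$U^s$-uniform* if $\|A-\alpha\|_{U^s}=o(1)$ as $N\to\infty$. For $s=2$ this means that its non-trivial Fourier coefficients are small.

Gowers [5] showed that a $U^{k-1}$-uniform set satisfies $\Lambda_k(A)=\alpha^k+o(1)$. He also conjectured that, for even $k$, the lower bound $\Lambda_k(A)\ge\alpha^k-o(1)$ already follows from $U^{k-2}$-uniformity. He later disproved this for $k=4$, with a set of density $1/2$ [6]. Deng, Tidor and Zhao [4] and Shi and Dong [12] have since given examples that cover every $k\ge4$, odd or even, in which $\alpha$ is small and $\Lambda_k(A)$ is far below $\alpha^k$. Together with the fact that progressions of length $k$ have true complexity $k-2$ in the sense of Gowers and Wolf [7], these results suggest that nothing weaker than $U^{k-1}$-uniformity is of use.

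We shall show that the picture is quite different if the density is fixed and the progressions are long. For any $\alpha,\epsilon\in(0,1)$ and all sufficiently large $k$, every $U^{\lceil\epsilon k\rceil}$-uniform set of density $\alpha$ satisfies
$$\Lambda_k(A)=(1+O(e^{-ck}))\,\alpha^k .$$
The error here is relative to $\alpha^k$. Moreover, each of the $2^k$ patterns of membership along a progression occurs with its expected frequency, to the same relative accuracy. The precise statement is Theorem 6.

Two examples indicate how much more could be true. First, the degree of uniformity has to grow with $k$. Let $A$ be the set of $x$ such that $x^s/N$ is within $1/4$ of an integer. By Weyl's estimates, $A$ is $U^s$-uniform of density $1/2+o(1)$, and if we write $(x+jd)^s/N=\sum_a\theta_aj^a$, then $(\theta_0,\dots,\theta_s)$ is asymptotically equidistributed mod 1. The whole progression lies in $A$ if each $\theta_a$ is within $1/(4(s+1)k^a)$ of an integer. Hence $\Lambda_k(A)\ge\exp(-O(s^2\log k))$, which exceeds $2^{-k/2}$ when $s$ is at most a small multiple of $\sqrt{k/\log k}$.

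Secondly, the relative error cannot be smaller than exponential, even for $U^{k-2}$-uniform sets. As in [6], we combine intervals with polynomial phases. For $k\ge 4$ and $0\le x<N$, put $c(x)=\binom{k-1}{\lfloor kx/N\rfloor}$, and place $x$ in $A$ with probability $\frac12+\frac12\cos(2\pi c(x)x^{k-2}/N)$. With high probability $A$ is $U^{k-2}$-uniform. Expand the cosines in the expected value of $\Lambda_k(A)$, splitting according to the intervals that contain the points $x+jd$. Every term is then either $o(1)$ or non-negative. With probability at least $1/(4k^3)-o(1)$ we have $c(x+jd)=\binom{k-1}j$ for all $j$, and in that case two of the phases vanish identically. Therefore $\Lambda_k(A)\ge2^{-k}(1+2^{-k-1}k^{-3})-o(1)$.

The heart of the proof concerns a random polynomial of degree about $\epsilon k$ with coefficients in a torus. Its values at $0,1,\dots,k-1$ satisfy many linear relations. Nevertheless, if each value is tested for membership of an arbitrary set of measure $\alpha$, then the tests behave almost independently. In §2 we show that few of the relations have coefficients in prescribed lists of bounded size, by a determinant argument in the spirit of Bombieri and Pila [2]. In §3 we show that only these few relations matter, by a form of Peluse's degree-lowering method [11]. In §4 we use this to remove the top layers of a nilmanifold one at a time, and pass to $\mathbb Z_N$ by the regularity method of Green and Tao [8], in the periodic form due to Candela and Sisask [3].

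The closest relative of §3 is a problem in cryptography. Benhamouda, Degwekar, Ishai and Rabin [1] conjectured that one bit about each of $k$ values of a random polynomial of degree $\epsilon k$ over a prime field reveals almost nothing about a further value. Degrees just below $k/2$ were reached in [10] and [13], and every positive $\epsilon$ is treated in the recent preprint [14]. That conjecture concerns total variation distance, whereas we need the relative error in a single exponentially small probability, and we need it on tori. We therefore give a self-contained proof. The idea of expanding over the linear relations and gaining a constant factor from each non-zero frequency comes from [1].

## 2. Relations with coefficients in short lists.

Write $[k]=\{0,1,\dots,k-1\}$. A vector $\lambda\in\mathbb R^{[k]}$ is a *relation of order $u$* if $\sum_j\lambda_jP(j)=0$ for every polynomial $P$ of degree less than $u$. By interpolation, a non-zero relation of order $u$ has more than $u$ non-zero coordinates.

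**Lemma 1.** *Let $\ell$ be a positive integer, let $\sigma,\delta\in(0,1)$, and let $k$ be sufficiently large in terms of these. Let $\Xi_0,\dots,\Xi_{k-1}$ be sets of at most $\ell$ real numbers. Then each translate of the space of relations of order $\sigma k$ contains at most $e^{\delta k}$ points of $\prod_j\Xi_j$.*

**Proof.** By translating the sets $\Xi_j$ we may assume that we are counting relations. Put $\rho=\delta/\log(2\ell)$. If the relations in $\prod\Xi_j$ span a space of dimension at most $\rho k$, then they are determined by at most $\rho k$ coordinates and we are done. So suppose that the dimension is larger.

Let $\mathbb R^n$, where $n\le\ell k$, have one coordinate for each pair $(j,\xi)$ with $\xi\in\Xi_j$. Let $p:\mathbb R^n\to\mathbb R^{[k]}$ send the basis vector $(j,\xi)$ to $\xi e_j$, and let $Z$ be the operator that multiplies that basis vector by $j$. Each of our relations is the image under $p$ of a $01$-vector. Let $V_0$ be the span of these vectors, and put
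$$V_i=V_0+ZV_0+\dots+Z^iV_0,\qquad g_i=\dim V_{i+1}-\dim V_i .$$
Then $\sum_ig_i\le\ell k$. We shall contradict this by bounding each $g_i$ from below.

Fix $1\le i\le\sigma k/2$, and write $V=V_i$ and $h=i\log(ek/i)$. Note that $h\ge\log k$, and that $p(V)$ consists of relations of order $\sigma k/2$. The space $V$ has a basis of integer vectors $\binom Zav$, with $a\le i$ and $v$ a $01$-vector. Their entries are at most $e^h$. By Hadamard's inequality, the covolume $\Delta$ of $V\cap\mathbb Z^n$ in $V$ satisfies
$$\log\Delta\le C_1kh,\qquad C_1=C_1(\ell).$$

Partition $[0,1]$ into $q=\lceil8/\sigma\rceil$ intervals $I_1,\dots,I_q$ of equal length. Call $j$ *near* $I_a$ if $j/k$ is within $1/q$ of $I_a$. There are at most $3k/q+1\le\sigma k/2$ such $j$. Let $R_a$ be the projection that sets the coordinates $(j,\xi)$ with $j$ near $I_a$ equal to zero, and let $K_a=V\cap\ker R_a$. A vector in $p(K_a)$ is a relation whose support is too small for it to be non-zero, so $K_a\subset\ker p$.

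The singular values of $R_a|_V$ are at most 1, and the product of the non-zero ones is
$$\operatorname{covol}\bigl(R_a(V\cap\mathbb Z^n)\bigr)\operatorname{covol}(K_a\cap\mathbb Z^n)/\Delta .$$
This is at least $1/\Delta$, since every sublattice of $\mathbb Z^n$ has covolume at least 1 in its span. Let
$$m=\lceil2C_1q^3h/\rho\rceil,\qquad\eta=e^{-m/q^2},$$
and let $E_a\subset V$ be spanned by the singular vectors whose singular values lie in $(0,\eta]$. Then $\dim E_a\le q^2\log\Delta/m\le\rho k/(2q)$. Moreover, every $v\in V$ is within distance $|R_av|/\eta$ of $K_a+E_a$.

Now let $Q_a(x)$ be the probability that the proportion of successes in $m$ independent trials, each with success probability $x/k$, lies in $I_a$. The $Q_a$ are polynomials of degree at most $m$, and their sum is 1. By Hoeffding's inequality, $0\le Q_a(j)\le\eta^2$ if $j\in[k]$ is not near $I_a$.

Let $V'$ be the set of $v\in V$ such that $Zv,\dots,Z^mv$ all belong to $V$. Each of these $m$ conditions, given the previous ones, asks for an element of $V_{i+1}/V$ to vanish. Hence $\dim V'\ge\dim V-mg_i$. If $v\in V'$, then $v=\sum_aQ_a(Z)v$, each summand lies in $V$, and $|R_aQ_a(Z)v|\le\eta^2|v|$. It follows that $v$ is within distance $q\eta|v|$ of
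$$W=(V\cap\ker p)+E_1+\dots+E_q .$$
For large $k$ we have $q\eta<1$, so the orthogonal projection to $W$ is injective on $V'$. Thus $\dim V'\le\dim W$, which gives
$$\rho k\le\dim p(V)\le mg_i+\rho k/2 .$$

We have shown that $g_i\ge c_1k/(i\log(ek/i))$ for some $c_1=c_1(\ell,\sigma,\delta)>0$. The sum of these bounds over $1\le i\le\sigma k/2$ is at least $c_1k(\log\log k-O_\sigma(1))$, which exceeds $\ell k$ when $k$ is large. $\square$

## 3. Random polynomials with values in a torus.

Fix $\epsilon\in(0,1)$, and put $t=\lceil\epsilon k\rceil$ and $b=\lfloor t/2\rfloor$. Let $T$ be a torus of any finite dimension. None of our constants will depend on $T$. The dual group $\hat T$ is free abelian, so we can fix an identification of it with an additive subgroup of $\mathbb R$.

Let $H=T^t$. For $\theta\in H$ and $j\in[k]$, put
$$y_j(\theta)=\sum_{a<t}j^a\theta_a .$$
Since Vandermonde matrices are non-singular, any $t$ of the $y_j$ together define a surjection onto $T^t$. In particular they are independent and uniformly distributed.

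For $J\subset[k]$ and $\lambda\in\mathbb R^J$, write $\mu(\lambda)=(\sum_j\lambda_jj^a)_{a<t}$. Then $\mu(\lambda)=0$ precisely when $\lambda$ is a relation of order $t$. If $\lambda\in\hat T^J$, then $\mu(\lambda)\in\hat H$ is the character $\sum_j\lambda_j\circ y_j$.

A *product function on $J$* is a function $\Phi(\theta)=\prod_{j\in J}f_j(y_j(\theta))$, where the $f_j:T\to\mathbb C$ are measurable and $|f_j|\le1$. Formally,
$$\hat\Phi(L)=\sum_{\mu(\lambda)=L}\ \prod_{j\in J}\hat f_j(\lambda_j).\tag{1}$$
If $|J|\le t$, then this is correct and the sum has at most one term. In general the sum need not converge absolutely, but we shall show that it behaves as though it had subexponentially many terms. Let $P(r)$ be the following statement.

*For all $\delta,C>0$, if $k$ is sufficiently large, $|J|\le rb$, $\Phi$ is a product function on $J$ and $L\in\hat H$, then*
$$\Bigl|\hat\Phi(L)-1_{L=0}\prod_j\hat f_j(0)\Bigr|\le e^{\delta k}\sup_{\lambda\ne0,\ \mu(\lambda)=L}\ \prod_j|\hat f_j(\lambda_j)|+e^{-Ck}.\tag{2}$$

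An empty supremum is zero. We have just seen that $P(2)$ holds, and we shall prove $P(r)$ by induction.

Call a quantity *large* if its modulus is at least $e^{-O(k)}$. When we say that one quantity being large implies that another is, the implied constant in the conclusion depends only on $\epsilon$, $r$ and the constant in the hypothesis, and $k$ is taken sufficiently big in terms of these. Two consequences of $P(r)$, for $|J|\le rb$, are the following.

(a) If $\hat\Phi(L)$ is large, then $\prod_j|\hat f_j(\lambda_j)|$ is large for some $\lambda$ with $\mu(\lambda)=L$.

(b) If the $f_j$ take values in $[0,1]$, then $\mathbb E\Phi\le2e^k\prod_j\mathbb Ef_j+e^{-Ck}$ for any fixed $C$.

The next lemma says that if each $\lambda_j$ is chosen by looking only at $y_j$, and the resulting vector often satisfies many linear equations, then it does so by taking one of a limited number of values.

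**Lemma 2.** *Assume $P(r)$, and let $|J|\le rb$. Let $X\subset\mathbb R^J$ be an affine subspace in which any two distinct points differ in more than $b$ coordinates. For $j\in J$, let $p_j:T\times\hat T\to[0,1]$ be measurable, with $\sum_\xi p_j(v,\xi)\le1$ for every $v$. Then for each fixed $C$ there is a set $X_0\subset X$ of size $e^{O(k)}$ such that*
$$\mathbb E_\theta\sum_{\lambda\in(X\cap\hat T^J)\setminus X_0}\ \prod_{j}p_j(y_j(\theta),\lambda_j)\le e^{-Ck}.$$

**Proof.** Let $M$ be an integer to be chosen, and put $\bar p_j(\xi)=\mathbb E_vp_j(v,\xi)$. Call $\xi$ *heavy* for $j$ if $\bar p_j(\xi)>1/M$, and *light* otherwise. There are fewer than $M$ heavy values. By cutting at quantiles, we can partition $\mathbb R$ into at most $M$ intervals, open on the left and closed on the right, in each of which the light values have total $\bar p_j$-mass at most $2/M$.

Let $X_0$ consist of the points of $X\cap\hat T^J$ with at most $b$ light coordinates. Such a point is determined by the positions and values of its heavy coordinates, so $|X_0|\le M^k$.

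Classify the other points by their *type*. This records the set $S$ of light coordinates, the interval that contains each light coordinate, and the values of the heavy coordinates. There are at most $(2M)^k$ types. Once $S$ and the heavy values are fixed, the remaining coordinates lie in an affine space of dimension at most $|S|-b$, and the type is decided by membership of at most $|S|M$ half-spaces. No $|S|-b+1$ half-spaces in such a space can realize all possible membership patterns. By the Sauer–Shelah lemma, the number of types with this $S$ and these heavy values is therefore at most
$$\sum_{i\le|S|-b}\binom{|S|M}{i}\le M^{|S|-b}(1+1/M)^{|S|M}\le e^kM^{|S|-b}.$$

For a given type, let $q_j(v)$ be the sum of $p_j(v,\xi)$ over the values $\xi$ that the type allows in coordinate $j$. The contribution of the type is at most $\mathbb E\prod_jq_j(y_j)$. By (b), for any fixed $C'$ this is at most
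$$2e^k(2/M)^{|S|}\prod_{j\notin S}\bar p_j(\lambda_j)+e^{-C'k}.$$
Summing over the intervals, then over the heavy values, and then over $S$, we obtain a total of at most
$$2(4e^2)^kM^{-b}+(2M)^ke^{-C'k}.$$
Since $b\ge\epsilon k/3$, we can choose first $M$ and then $C'$ to make this at most $e^{-Ck}$. $\square$

Now let $r\ge2$, and let $J$ and $B$ be disjoint subsets of $[k]$ with $|J|\le rb$ and $|B|=b$. Let $Y=T^B$, and let $\pi:H\to Y$ be the surjection $(y_j)_{j\in B}$. Call a function $\Psi$ on $H$ *basic* if it is a product function on $J$ multiplied by a character of $H$ and by a constant of modulus 1. Write $D_\Psi$ for the function on $Y$ obtained by averaging $\Psi$ over the fibres of $\pi$. Let $\mathcal D$ be the closed convex hull in $L_2(Y)$ of the functions $D_\Psi$ with $\Psi$ basic.

**Lemma 3.** *Assume $P(r)$. If $D\in\mathcal D$ and $\|D\|_2$ is large, then $D$ has a large Fourier coefficient.*

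**Proof.** We begin by showing that
$$\|D\|_2^2\le\|D\|_{U^{r+1}}.\tag{3}$$
Let $\Psi$ be basic and let $g$ be a bounded function on $Y$. Then
$$\bigl|\mathbb E_\theta\Psi(\theta)g(\pi\theta)\bigr|^2=\mathbb E_u\,\mathbb E_\theta\,\Delta_u\Psi(\theta)\,\Delta_{\pi u}g(\pi\theta).$$
Split $J$ into sets $J_1,\dots,J_r$ of size at most $b$, and let $H_i$ be the subgroup on which $y_j=0$ for all $j\in J_i$. Since $2b\le t$, we have $\pi(H_i)=Y$. The function $\Delta_u\Psi$ is a product of $r$ functions bounded by 1, of which the $i$th is $H_i$-invariant. Replace $\theta$ by $\theta+w_1+\dots+w_r$, with $w_i$ uniform in $H_i$, and apply Cauchy–Schwarz once in each $w_i$. This bounds the inner average in modulus by $\|\Delta_{\pi u}g\|_{U^r}$. By Hölder's inequality, the mean of this over $u$ is at most $\|g\|_{U^{r+1}}^2$. Hence $|\mathbb E\,Dg|\le\|g\|_{U^{r+1}}$ for all $D\in\mathcal D$, and taking $g=\overline D$ gives (3).

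Next, if $\Psi$ and $\Psi'$ are basic, then so is $\Psi_u=\Psi(\cdot+u)\overline{\Psi'}$, and
$$D_\Psi(\cdot+h)\,\overline{D_{\Psi'}}=\mathbb E_{u\in\pi^{-1}(h)}D_{\Psi_u}.\tag{4}$$
It follows that $\mathcal D$ is closed under each $\Delta_h$.

By (3), it is enough to prove, for $3\le q\le r+1$, that a function $D\in\mathcal D$ with large $U^q$ norm has a large Fourier coefficient. This follows by induction from the case $q=3$. Indeed, if $q>3$, then $\|\Delta_hD\|_{U^{q-1}}$ is large for a set of $h$ of large measure. For these $h$ the function $\Delta_hD$ has a large Fourier coefficient by the inductive hypothesis, and therefore $\|D\|_{U^3}$ is large.

So suppose that $\|D\|_{U^3}$ is large. Since $\|D\|_{U^3}^8\le\mathbb E_h\|\widehat{\Delta_hD}\|_\infty^2$, there are a set $E\subset Y$ of large measure and a measurable map $\phi:E\to\hat T^B$ such that $\widehat{\Delta_hD}(\phi(h))$ is large for every $h\in E$. The quantity
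$$\mathbb E_h1_E(h)\bigl|\bigl(D_1(\cdot+h)\overline{D_2}\bigr)^{\wedge}(\phi(h))\bigr|^2$$
is continuous and convex in each of $D_1$ and $D_2$, and it is large when both equal $D$. Hence it is large for some $D_1=D_\Psi$ and $D_2=D_{\Psi'}$. By (4) and Cauchy–Schwarz, there is a set $U\subset\pi^{-1}(E)$ of large measure on which $\widehat{\Psi_u}(\mu(\phi(\pi u)))$ is large.

Let $f_j$ and $f'_j$ be the factors of the product functions in $\Psi$ and $\Psi'$, and put
$$p_j(v,\xi)=\bigl|\bigl(f_j(\cdot+v)\overline{f_j'}\bigr)^\wedge(\xi)\bigr|^2 .$$
By Parseval's identity, $\sum_\xi p_j(v,\xi)\le1$. By (a), for each $u\in U$ there exists $\lambda(u)\in\hat T^J$ such that $\prod_jp_j(y_j(u),\lambda_j(u))$ is large and
$$\mu(\lambda(u))=L_0+\mu(\phi(\pi u)).\tag{5}$$
Here $L_0$ comes from the characters in $\Psi$ and $\Psi'$ and does not depend on $u$. As $\hat T^J$ is countable, we may choose $\lambda(u)$ measurably.

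Let $X=\{\lambda\in\mathbb R^J:\mu(\lambda)\in L_0+\mu(\mathbb R^B)\}$. The difference of two distinct points of $X$ extends to a non-zero relation of order $t$ supported on $J\cup B$, so it has more than $t-b\ge b$ non-zero coordinates. Apply Lemma 2 with a sufficiently big constant $C$. By Markov's inequality, $\lambda(u)\in X_0$ on at least half of $U$. Since $|X_0|=e^{O(k)}$, the function $\lambda(u)$ is constant on a subset of $U$ of large measure.

The map $\mu$ is injective on $\mathbb R^B$, so (5) implies that $\phi$ takes a single value $\phi_0$ on a subset of $E$ of large measure. Therefore
$$\mathbb E_h|\widehat{\Delta_hD}(\phi_0)|^2=\sum_\xi|\hat D(\xi+\phi_0)|^2|\hat D(\xi)|^2$$
is large. The right-hand side is at most $\|\hat D\|_\infty^2$, so the lemma follows. $\square$

**Proposition 4.** *The statement $P(r)$ holds for every $r\ge2$. In particular, for all $\epsilon\in(0,1)$ and $\delta,C>0$, inequality (2) holds with $J=[k]$ whenever $k$ is sufficiently large.*

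**Proof.** Assume $P(r)$, and let $\Phi$ be a product function on a set $J$ of size at most $(r+1)b$. We claim first that

$(*)$ if $\hat\Phi(L)$ is large, then $\prod_{j\in J}\|\hat f_j\|_\infty$ is large.

By (a) we may assume that $|J|>2b$. Choose $B\subset J$ of size $b$. Let $\Psi$ be $\prod_{j\in J\setminus B}f_j(y_j)$ multiplied by the conjugate of the character $L$. Then $|\hat\Phi(L)|\le\|D_\Psi\|_2$, so by Lemma 3 the function $D_\Psi$ has a large Fourier coefficient. This is also a Fourier coefficient of $\prod_{j\in J\setminus B}f_j(y_j)$, so (a) shows that $\prod_{j\in J\setminus B}\|\hat f_j\|_\infty$ is large. Multiplying the conclusions for two disjoint choices of $B$ proves $(*)$.

Now let $\delta\in(0,1)$ and $C$ be given. Choose $\beta\in(0,\epsilon/2)$ so small that $[k]$ has at most $e^{\delta k/2}$ subsets of size at most $\beta k$. By $(*)$ there exists $\eta>0$, independent of $k$, with the following property: if more than $\beta k$ factors of a product function on $J$ have all their Fourier coefficients bounded by $\eta$, then the product function has all its Fourier coefficients bounded by $4^{-k}e^{-Ck}$.

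For each $j$ there are at most $\eta^{-2}$ frequencies $\gamma$ with $|\hat f_j(\gamma)|>\eta$. Let $Q_j$ be the set of combinations $\sum a_\gamma\gamma$ of these with integers $0\le a_\gamma<\lceil1/\eta\rceil$. Define a trigonometric polynomial $K_j$ by
$$\hat K_j(\xi)=|Q_j\cap(Q_j+\xi)|/|Q_j| .$$
Then $K_j\ge0$, its integral is 1, and its spectrum has size at most some $\ell=\ell(\eta)$. For each of the frequencies $\gamma\ne 0$ above, $Q_j$ is a union of progressions of difference $\gamma$ and length at least $1/\eta$, so $\hat K_j(\gamma)\ge1-\eta$. Put $g_j=f_j*K_j$ and $h_j=f_j-g_j$. Then $|g_j|\le1$, $|h_j|\le2$ and $\|\hat h_j\|_\infty\le\eta$.

Expand $\Phi$ as the sum over $S\subset J$ of $\prod_{j\in S}h_j(y_j)\prod_{j\in J\setminus S}g_j(y_j)$. By the choice of $\eta$, the terms with $|S|>\beta k$ contribute at most $e^{-Ck}$ in total to $\hat\Phi(L)$. For the other terms, formula (1) is valid as a finite sum, because the $g_j$ are trigonometric polynomials and $|S|\le t$. Their total contribution is
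$$\sum_{\mu(\lambda)=L}w(\lambda)\prod_j\hat f_j(\lambda_j),\qquad\text{where}\quad w(\lambda)=\sum_{|S|\le\beta k}\ \prod_{j\in S}(1-\hat K_j(\lambda_j))\prod_{j\in J\setminus S}\hat K_j(\lambda_j).$$
Note that $0\le w(\lambda)\le1$ and $w(0)=1$. To prove (2), it remains to show that at most $e^{\delta k}$ vectors $\lambda$ with $\mu(\lambda)=L$ have $w(\lambda)\ne0$.

Fix $S$ with $|S|\le\beta k$, and consider those $\lambda$ with $\mu(\lambda)=L$ and $\hat K_j(\lambda_j)\ne0$ for all $j\in J\setminus S$. The vector with coordinates $\lambda_j\prod_{i\in S}(j-i)$, extended by zero outside $J$, lies in a fixed translate of the space of relations of order $\epsilon k/2$. It has at most $\ell$ possible values in each coordinate. It also determines $\lambda$, since $\mu$ is injective on $\mathbb R^S$. Lemma 1 therefore allows at most $e^{\delta k/2}$ such $\lambda$ for each $S$. This proves $P(r+1)$.

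For the last assertion, take $r=\lceil3/\epsilon\rceil$. $\square$

## 4. Counting progressions in a uniform set.

We use the terminology of [8]. A *filtered nilmanifold* of degree at most $k-1$ is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice, together with closed connected subgroups
$$G=G_0=G_1\supset G_2\supset\dots\supset G_k=\{1\}$$
such that $[G_i,G_j]\subset G_{i+j}$ and $\Gamma\cap G_i$ is cocompact in $G_i$.

For a continuous function $F$ on $G/\Gamma$, let $F^{(i)}(x)$ be the average of $F$ over the compact orbit $G_ix$. This is continuous, and it is the orthogonal projection of $F$ to the $G_i$-invariant functions. On $G_{i+1}$-invariant functions, $G_i$ acts through the torus $T_i=G_i/(G_{i+1}(\Gamma\cap G_i))$, and for such functions $F^{(i)}(x)=\mathbb E_{v\in T_i}F(vx)$.

The *Hall–Petresco group* is the subgroup of $G^{[k]}$ generated by the sequences $(g^{j^a})_{j\in[k]}$ with $g\in G_i$ and $0\le a\le i$. Its image in $(G/\Gamma)^{[k]}$ is a nilmanifold, whose Haar probability measure we call $\nu$. All we need to know about $\nu$ is that it is invariant under these sequences. In particular its marginals are Haar measure. For functions $F_0,\dots,F_{k-1}$ on $G/\Gamma$, write
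$$I(F)=\int\prod_jF_j(x_j)\,d\nu(x).$$

**Lemma 5.** *Let $\alpha,\epsilon\in(0,1)$, let $k$ be sufficiently large in terms of $\alpha$ and $\epsilon$, and let $t=\lceil\epsilon k\rceil$. Let $G/\Gamma$ be any filtered nilmanifold as above. Let $F_0,\dots,F_{k-1}:G/\Gamma\to[0,1]$ be continuous, with $F_j^{(t)}\ge\alpha$ everywhere. Then*
$$|I(F)-I(F^{(t)})|\le e^{-\epsilon^3\alpha^2k/320}\,I(F^{(t)}).$$

**Proof.** Put $\eta=\epsilon\alpha/8$, $\kappa=\eta^2$ and $\omega=e^{-\kappa\epsilon k/4}$. We shall prove by induction on $i$, for $t\le i\le k$, that all $G_i$-invariant functions satisfying the hypotheses obey
$$|I(F)-I(F^{(t)})|\le(i-t)\,\omega\,I(F^{(t)}).$$
The case $i=t$ is trivial. The case $i=k$ gives the lemma, since $k\omega\le e^{-\kappa\epsilon k/5}$ for large $k$.

Assume the claim for $i$, let the $F_j$ be $G_{i+1}$-invariant, and put $m_j=F_j^{(i)}$. Since $i\ge t$, the invariance of $\nu$ gives
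$$I(F)=\int\mathbb E_{\theta\in T_i^t}\prod_jF_j(y_j(\theta)x_j)\,d\nu(x).$$
For fixed $x$ we shall apply Proposition 4, with $L=0$, to the functions $f_j(v)=F_j(vx_j)$ on $T_i$. These have means $m_j(x_j)$.

A non-trivial character of a torus is uniformly distributed on the unit circle. So if $f$ has values in $[0,1]$ and mean $m$, then its correlation with such a character is greatest when $f$ is the characteristic function of the preimage of an arc. That is,
$$|\hat f(\xi)|\le\frac{\sin\pi m}{\pi}\le me^{-m^2}\qquad(\xi\ne0).$$
This is at most $e^{-\kappa}m'$, where $m'=m+4\kappa\eta(1-m)$. Indeed, that is clear if $m\ge\eta$, while if $m<\eta$ then $e^\kappa m\le m+2\kappa\eta\le m'$. Also $\hat f(0)=m\le m'$. A non-zero relation of order $t$ has more than $\epsilon k$ non-zero coordinates, so integrating (2) yields
$$|I(F)-I(m)|\le e^{(\delta-\kappa\epsilon)k}I(m')+e^{-Ck},$$
where $m_j'=m_j+4\kappa\eta(1-m_j)$.

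The functions $m_j'$ are $G_i$-invariant and take values in $[0,1]$. They also satisfy
$$F_j^{(t)}\le(m_j')^{(t)}\le F_j^{(t)}+4\kappa\eta\le(1+\kappa\epsilon/2)F_j^{(t)} .$$
The inductive hypothesis therefore gives $I(m')\le2e^{\kappa\epsilon k/2}I(F^{(t)})$. Take $\delta=\kappa\epsilon/8$ and $C=\log(1/\alpha)+\kappa\epsilon$. Since $I(F^{(t)})\ge\alpha^k$, we find that
$$|I(F)-I(m)|\le\bigl(2e^{-3\kappa\epsilon k/8}+e^{-\kappa\epsilon k}\bigr)I(F^{(t)})\le\omega I(F^{(t)}).$$
Applying the inductive hypothesis to the $m_j$ completes the step. The lower bound needed for $k$ does not depend on $i$, because Proposition 4 is uniform in the torus. $\square$

To return to $\mathbb Z_N$ we need three known results. Complexity and Lipschitz norms are as in [3] and [8].

(i) *The generalized von Neumann inequality* [5]. If $N>k$ is prime and $|f_j|\le1$, then $|\mathbb E_{x,d}\prod_jf_j(x+jd)|\le\min_j\|f_j\|_{U^{k-1}}$.

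(ii) *Regularity and counting* ([3, §5 and Theorem 4.1], building on [8]). Given $k$, $\sigma>0$ and a growth function $\mathcal F$, there exists $M_0$ such that the following holds for all sufficiently large primes $N$. Every $A\subset\mathbb Z_N$ can be written as
$$A(n)=F(g(n)\Gamma)+f_{\rm sml}(n)+f_{\rm unf}(n),$$
where, for some $M\le M_0$:

- $G/\Gamma$ has degree at most $k-1$ and complexity at most $M$, and $g$ is a polynomial sequence that is $N$-periodic mod $\Gamma$;
- $F:G/\Gamma\to[0,1]$ has Lipschitz norm at most $M$;
- $f_{\rm sml}$ and $f_{\rm unf}$ are bounded by 1, with $\|f_{\rm sml}\|_2\le\sigma$ and $\|f_{\rm unf}\|_{U^k}\le1/\mathcal F(M)$;
- every function on $(G/\Gamma)^{[k]}$ of Lipschitz norm at most 1 has average over the points $(g(x+jd)\Gamma)_{j\in[k]}$, for $x,d\in\mathbb Z_N$, within $1/\mathcal F(M)$ of its integral against $\nu$.

Progressions are translation invariant, so they have the flag property required by the corrected version of [8].

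(iii) *The converse to the inverse theorem* [9, Appendix G]. Given $t\ge2$, $M$ and $\sigma>0$, there exists $\gamma>0$ such that if $|f|\le1$ and $\|f\|_{U^t}\le\gamma$, then $f$ has correlation at most $\sigma$ with every nilsequence of degree at most $t-1$ and complexity at most $M$. This is stated in [9] for $\{1,\dots,N\}$. The version for $\mathbb Z_N$ follows in the usual way, by cutting into a bounded number of short intervals and approximating their characteristic functions by trigonometric polynomials.

**Theorem 6.** *Let $\alpha,\epsilon\in(0,1)$ and let $c=\epsilon^3\min(\alpha,1-\alpha)^2/320$. For every sufficiently large $k$ there exists $\gamma>0$ with the following property. If $N$ is a sufficiently large prime and $A\subset\mathbb Z_N$ satisfies $\|A-\alpha\|_{U^{\lceil\epsilon k\rceil}}\le\gamma$, then*
$$|\Lambda_k(A)-\alpha^k|\le2e^{-ck}\alpha^k .$$
*More generally, for every $S\subset[k]$, the probability over $x,d\in\mathbb Z_N$ that $\{j\in[k]:x+jd\in A\}=S$ equals $\alpha^{|S|}(1-\alpha)^{k-|S|}$ up to a relative error of at most $2e^{-ck}$.*

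**Proof.** Let $t=\lceil\epsilon k\rceil$, and take $k$ large enough for Lemma 5 to apply with $\min(\alpha,1-\alpha)$ in place of $\alpha$. We choose $\sigma$ small in terms of $k$, $\alpha$ and $\epsilon$, then $\mathcal F$ growing sufficiently quickly, and finally $\gamma$ small in terms of the resulting $M_0$. Decompose $A$ as in (ii).

Let $F_j=F$ for $j\in S$ and $F_j=1-F$ otherwise. By (i), the bound on $f_{\rm sml}$, and the equidistribution in (ii), the probability we want is $I(F)+O_k(\sigma)$.

Next we show that $F^{(t)}$ is close to $\alpha$. The sequence $\psi(n)=F^{(t)}(g(n)\Gamma)-\alpha$ is a nilsequence on $G/G_t\Gamma$. It is bounded by 1, its degree is at most $t-1$, and its complexity is bounded in terms of $M$ and $k$. Since $F\mapsto F^{(t)}$ is an orthogonal projection, equidistribution gives
$$\|F^{(t)}-\alpha\|_2^2=\int(F-\alpha)(F^{(t)}-\alpha)=\mathbb E_n\bigl(A(n)-\alpha-f_{\rm sml}(n)-f_{\rm unf}(n)\bigr)\psi(n)+O(\sigma).$$
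By (iii), the contributions of $A-\alpha$ and $f_{\rm unf}$ are each at most $\sigma$ in modulus. By Cauchy–Schwarz, so is that of $f_{\rm sml}$. Hence $\|F^{(t)}-\alpha\|_1=O(\sqrt\sigma)$.

We now adjust $F$ to make its orbit averages exactly $\alpha$. Define
$$\tilde F=\frac{\alpha F}{F^{(t)}}\quad\text{where }F^{(t)}\ge\alpha,\qquad\qquad\tilde F=1-\frac{(1-\alpha)(1-F)}{1-F^{(t)}}\quad\text{where }F^{(t)}\le\alpha .$$
Then $\tilde F$ is continuous, takes values in $[0,1]$, and satisfies $\tilde F^{(t)}=\alpha$. On each $G_t$-orbit $F-\tilde F$ has constant sign, so $\|F-\tilde F\|_1=\|F^{(t)}-\alpha\|_1$. Since the marginals of $\nu$ are Haar measure, replacing $F$ by $\tilde F$ in the definition of the $F_j$ changes $I(F)$ by $O(k\sqrt\sigma)$.

By Lemma 5, the new integral is $\alpha^{|S|}(1-\alpha)^{k-|S|}$ up to a relative error of at most $e^{-ck}$. The other errors add up to $O_k(\sqrt\sigma)$, which is at most $e^{-ck}\min(\alpha,1-\alpha)^k$ if $\sigma$ is small enough. The first assertion is the case $S=[k]$. $\square$

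Let $s(k)$ be the least $s$ such that every sufficiently $U^s$-uniform set of density $1/2$ has $\Lambda_k(A)$ within a factor of 2 of $2^{-k}$. Theorem 6 and the first example in the introduction show that
$$\sqrt{k/\log k}\ll s(k)=o(k).$$
Our proof gives only a very slow rate in the upper bound, since Lemma 1 relies on the divergence of $\log\log k$ and the constants deteriorate at each of the roughly $1/\epsilon$ steps of Proposition 4. We have not been able to close the gap.

**Problem.** *Is it true that $s(k)=k^{1/2+o(1)}$?*
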